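\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\poly}{\mathrm{poly}}

\title{Approximating the partition function of the Sherrington--Kirkpatrick model to high precision is hard on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamarnik and K{\i}z{\i}lda\u{g} proved that exact evaluation of the Sherrington--Kirkpatrick partition function is hard on average. We prove that approximation is hard as well. For every inverse temperature $\beta>0$ and every $\delta>0$, with or without a random external field, it is $\#P$-hard to achieve relative error $2^{-n^\delta}$ on an inverse polynomial fraction of Gaussian inputs. The reduction also applies to real-valued computation, where it lowers the required success probability from $3/4+1/\poly(n)$ to $1/\poly(n)$ and so answers a question of those authors. Under the randomized exponential time hypothesis, achieving this error with probability $9/10$ takes time $2^{\Omega(n^\delta/\log n)}$ for $\delta\le1$, and exact evaluation takes time $2^{\Omega(n)}$.

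Under the weaker hypothesis that finding cliques is not fixed-parameter tractable, we prove two more results. For $\beta<1$ and zero field, no polynomial time algorithm achieves relative error $n^{-\omega(1)}$. This is sharp, since every error $n^{-O(1)}$ is known to be achievable. For Rademacher couplings and any $\beta>0$, no polynomial time algorithm computes the partition function with probability $n^{-o(1)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how accurately the partition function of the Sherrington--Kirkpatrick (SK) model \cite{SK75} can be computed on a random input. The model has $n$ spins $\sigma\in\{-1,1\}^n$, an inverse temperature $\beta>0$ and a field strength $h\ge0$. Its Hamiltonian and partition function are
\begin{equation}\label{eq:model}
H(\sigma)=\frac{\beta}{\sqrt n}\sum_{i<j}J_{ij}\sigma_i\sigma_j+h\sum_iJ_i\sigma_i,
\qquad Z(\bJ)=\sum_\sigma e^{H(\sigma)},
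\end{equation}
where the entries of $\bJ=(J_{ij},J_i)$ are independent standard normal variables. The classical model has $h=0$. By symmetry, the sign in the exponent is immaterial.

Gamarnik and K{\i}z{\i}lda\u{g} \cite{GK21} proved two hardness theorems for the \emph{exact} evaluation of $Z$. In the first, there is a random field, the exponentiated inputs are truncated to between $C\log n$ and $\poly(n)$ bits, and an algorithm that is correct with probability $1/\poly(n)$ is shown to solve every problem in $\#P$. In the second, there is no field, the algorithm works with real numbers, and it must be correct with probability $3/4+1/\poly(n)$. They asked whether the latter probability can be lowered to $1/\poly(n)$, whether approximation is hard, and whether hardness persists for Rademacher couplings.

We know of no later hardness theorem for these problems. The progress has been algorithmic, and concerns $\beta<1$ and $h=0$. Bencs, Huang, Lee, Liu and Regts \cite{BHLLR25} achieve relative error $\epsilon$ in time $n^{O(\log(n/\epsilon))}$, with probability $1-o(1)$. Harbuzova, Lepsveridze, Majid and Moitra \cite{HLMM26} reduce this to $(n/\epsilon)^{O(1)}$ arithmetic operations, and report concurrent work by Schmidhuber and Zlokapa. Hou, Liu and Yu \cite{HLY26} reach any inverse polynomial error by simulated annealing.

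In the first part of the paper we show that, for every $\beta>0$, $h\ge0$ and $\delta>0$, achieving relative error $2^{-n^\delta}$ with probability $1/\poly(n)$ is $\#P$-hard (Theorem~\ref{thm:main}). The error cannot be enlarged to $2^{-n^{o(1)}}$ in such a theorem unless $\#P$ has subexponential algorithms, because for $\beta<1$ and $h=0$ that error is achievable in time $2^{n^{o(1)}}$. We also bound the running time from below, with an exponent that is optimal up to a factor $\log n$ (Theorem~\ref{thm:time}).

The proof follows a curve of inputs. It starts at the random instance and passes through two points at which a small block of spins is disconnected from the rest. At one of these points the block carries a worst-case instance. Querying near the start of a curve and extrapolating is the method of Aaronson and Arkhipov \cite{AA11}. The use of a small worst-case block to tolerate error $2^{-n^\delta}$ is due to Bouland, Datta, Fefferman and Hern\'andez \cite{BDFH24}. They treat Gaussian permanents, with constant success probability, an $NP$ oracle and an anticoncentration conjecture.

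The main difficulty here is that almost all answers may be wrong, while even the good ones are inexact. We prove a noise-tolerant version of Sudan's list decoder \cite{Sud97}. This decoding problem was posed by Arora and Khot \cite{AK03}; for a minority of outliers see \cite{KKP17}. Our decoder loses a factor exponential in the inverse of the fraction of good answers, which is too much when that fraction is $n^{-k}$. We therefore first apply a filter, based on a pigeonhole argument over levels of accuracy, that raises the fraction to $n^{-\gamma}$ for any desired $\gamma>0$. A wrong final answer is weeded out by the method of \cite{CH91,CPS99}, as in \cite{GK21}.

In the second part we locate the exact limit of polynomial time for $\beta<1$ and $h=0$. Unless finding cliques is fixed-parameter tractable, relative error $n^{-\omega(1)}$ cannot be achieved in polynomial time, even with probability $1/\poly(n)$ (Theorem~\ref{thm:sharp}). Thus the algorithms above reach every accuracy that polynomial time can reach.

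In the third part we treat Rademacher couplings. Under the same hypothesis, and for every $\beta>0$, no polynomial time algorithm computes $Z$ with probability $n^{-o(1)}$ (Theorem~\ref{thm:rad}). The closest earlier results concern counting subgraphs of Erd\H{o}s--R\'enyi graphs \cite{BBB19,DLV20}, where the algorithm must succeed with probability close to one. Inclusion--exclusion over classes of edges, which we use, also appears in \cite{DLV20}.

We end with notation. We write $[n]=\{1,\dots,n\}$, $\log$ for the binary logarithm, $d_{TV}$ for total variation distance, and $\E_\sigma$ for the uniform average over spins. For a polynomial $p$, $\|p\|$ is the sum of the absolute values of its coefficients. A \emph{quadratic form} is a function $q(\sigma)=\sum_{i<j}W_{ij}\sigma_i\sigma_j$, and we put $Y(q)=\E_\sigma e^{q(\sigma)}$. If $p$ has degree at most $d$ and $x_0,\dots,x_d\in[0,1]$ are pairwise at least $\rho$ apart, Lagrange's formula gives
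\begin{equation}\label{eq:lagrange}
\|p\|\le(d+1)(2/\rho)^d\max_i|p(x_i)|.
\end{equation}

\section{Average-Case Hardness of Approximation}

\subsection{Model and the Main Result}

Throughout the paper $\beta>0$ is a fixed rational number and $h\ge0$ is a fixed real number. An algorithm $\cA$ may be randomized. It reads as many binary digits of the entries of $\bJ$ as its running time allows, and outputs a rational number. We write
\[
\pi(s)=\pr\left(\left|\frac{\cA(\bJ)}{Z(\bJ)}-1\right|\le2^{-s}\right),
\]
where the probability is over $\bJ$ and the coins of $\cA$, and the dependence on $n$ is suppressed.

\begin{theorem}\label{thm:main}
Let $\delta,k>0$. Suppose that a polynomial time algorithm satisfies $\pi(n^\delta)\ge n^{-k}$ for all sufficiently large $n$. Then $P^{\#P}=BPP$.
\end{theorem}

The conclusion involves $BPP$ because the reduction is randomized, as are those of \cite{GK21}. Truncating the inputs to $N$ bits typically changes $Z$ by a relative error of $2^{-N}\poly(n)$. So exact evaluation with $N\ge n^{\Omega(1)}$ bits is a special case of Theorem~\ref{thm:main}. For smaller $N$, the first theorem of \cite{GK21} is not implied by ours. Real-valued computation is covered in Remark~\ref{rem:real}.

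The size of a Boolean circuit is its number of inputs and gates.

\begin{theorem}\label{thm:time}
There is a constant $C=C(\beta,h)$ with the following property. Suppose that $n\ge Cm$, and that an algorithm for $n$ spins runs in time $T$ and satisfies $\pi(Cm\log n)\ge9/10$. Then the satisfying assignments of any circuit of size $m$ can be counted in randomized time $\poly(n,T)$.
\end{theorem}

The randomized exponential time hypothesis (ETH) states that, for some $c>0$, satisfiability of 3-CNF formulas of size $m$ has no randomized algorithm of time $O(2^{cm})$; see \cite{IPZ01}. Under it, Theorem~\ref{thm:time} has three consequences for success probability $9/10$, at every temperature. Relative error $n^{-\omega(\log n)}$ requires superpolynomial time. Relative error $2^{-n^\delta}$, with $0<\delta\le1$, requires time $2^{\Omega(n^\delta/\log n)}$, whereas for $\beta<1$ and $h=0$ a total of $2^{O(n^\delta)}$ operations suffices \cite{HLMM26}. Exact evaluation requires time $2^{\Omega(n)}$, so brute force is optimal up to the constant in the exponent.

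Our reductions are described with real numbers. To implement them, sample $\bJ$ to polynomially many more digits than $\cA$ reads. Every entry of every query has a bounded density, so this determines the digits read by $\cA$, except with exponentially small probability. Constants such as $\ln2$ are computed to the precision needed.

\subsection{Proof of Theorem \ref{thm:main}}

We first encode the worst-case problem. Let $\Psi$ be a circuit of size $m-1$ with AND and NOT gates, and let $\#\Psi$ be its number of satisfying assignments. Give each input and gate a $0/1$ variable. Let $P$ be the sum of the following penalties: $xy-2xz-2yz+3z$ for each gate $z=x\wedge y$; $1-x-z+2xz$ for each gate $z=\neg x$; and $1-z$ for the output $z$. Each penalty is a nonnegative integer that vanishes exactly when its constraint holds. Substituting $(1-\sigma_i\sigma_m)/2$ for the $i$th variable gives
\begin{equation}\label{eq:penalty}
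P(\sigma)=c-q_0(\sigma),\qquad |\{\sigma\in\{-1,1\}^m:P(\sigma)=0\}|=2\,\#\Psi,
\end{equation}
where $q_0$ is a quadratic form, $\|q_0\|=O(m)$ and $0\le c=O(m)$.

It suffices to find $\#\Psi$ with inverse polynomial probability, by the following known fact \cite{CH91,CPS99}. Section~\ref{pf:amplify} includes a proof.

\begin{lemma}\label{lem:amplify}
If a randomized polynomial time algorithm outputs $\#\Psi$ with probability at least $1/\poly(m)$ for every circuit $\Psi$ of size $m$, then $P^{\#P}=BPP$.
\end{lemma}

We next define the curve. Let $q$ be a quadratic form in the spins of $A=[m]$, with $\|q\|\le n^3$, and let $B=[n]\setminus A$. Write $H=H_B+V$, where $V$ collects the terms of \eqref{eq:model} that involve a spin of $A$. The variance $v$ of $V(\sigma)$ does not depend on $\sigma$, and $v\le(\beta^2+h^2)m$. Let $\bJ(z)$ be the input whose Hamiltonian is
\begin{equation}\label{eq:curve}
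H_B+(1-z^2)V+\frac{z(1+z)}2\,q,
\end{equation}
and abbreviate $Z(\bJ(z))$ to $Z(z)$. This is an entire function of $z$. If $Z_B$ is the partition function of $H_B$ on the spins of $B$, then
\begin{equation}\label{eq:ends}
Z(0)=Z(\bJ),\qquad Z(-1)=2^mZ_B,\qquad Z(1)=Y(q)\,Z(-1).
\end{equation}
For $0\le z\le1/2$, the entries of $\bJ(z)$ are independent normal variables. Their standard deviations are $1$ or $1-z^2$, and their means have absolute sum at most $z\sqrt n\,\|q\|/\beta$. Adding the distances entry by entry gives, for large $n$,
\begin{equation}\label{eq:tv}
d_{TV}(\bJ(z),\bJ)\le n^4z.
\end{equation}

Let $\cE_M$ be the event that $|Z(z)|\le MZ(-1)$ for all complex $z$ with $|z|\le3$.

\begin{lemma}\label{lem:growth}
We have $Z(z)\ge Z(-1)$ for all real $z$, and $\pr(\cE_M)\ge1-2e^{50v+6\|q\|}/M$. On $\cE_M$ we have $|Z(z)/Z(0)-1|\le Mz$ for $0\le z\le1$.
\end{lemma}

\begin{proof}
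When the spins of $B$ are fixed, $V$ and $q$ have mean zero over the spins of $A$. Jensen's inequality gives the first claim. For $|z|\le3$,
\[
|Z(z)|\le e^{6\|q\|}\sum_\sigma e^{H_B(\sigma)+10|V(\sigma)|}.
\]
Given $H_B$, the sum has expectation at most $2e^{50v}Z(-1)$, so Markov's inequality gives the second claim. On $\cE_M$, the $j$th Taylor coefficient of $Z(z)/Z(0)$ has modulus at most $M3^{-j}$, which gives the third.
\end{proof}

We now describe the filter. It has positive integer parameters $d,\Lambda,L,s_0$, and uses the accuracy levels $s_j=(2d+2)^js_0$ for $0\le j\le\Lambda$.
\begin{enumerate}
\item Choose $j\in\{0,\dots,\Lambda-1\}$ uniformly, and put $s=s_j$ and $w=2^{-2s}$.
\item Sample $\bJ$, and compute $y_i=\cA(\bJ(wi/L))$ for every $i\in[L]$.
\item Choose $i_0\in[L]$ uniformly, and put $\cS=\{i:|y_i-y_{i_0}|\le2^{-s-1}|y_{i_0}|\}$.
\end{enumerate}
Call $i$ \emph{accurate} if $|y_i/Z(wi/L)-1|\le w^{d+1}$. Note that $w^{d+1}=2^{-s_{j+1}}$.

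\begin{lemma}\label{lem:filter}
Let $M\ge1$, and suppose that $\pi(s_\Lambda)\ge n^{-k}$ and $2^{s_0}\ge32Mn^{k+4}$. Let $\cE$ be an event determined by $\bJ$, of probability at least $1-n^{-k}/16$, on which $|Z(z)/Z(0)-1|\le Mz$ for $0\le z\le1/n$. Put $\theta=n^{-k/\Lambda}/4$. Then, with probability at least $n^{-2k}/(16\Lambda)$, the event $\cE$ holds, $i_0$ is accurate, and $\cS$ contains at least $\max\{n^{-k}L/4,\ \theta|\cS|\}$ accurate indices.
\end{lemma}

\begin{proof}
Put $\epsilon=n^{-k}$. Since $\pi(s_0)\le1$ and $\pi(s_\Lambda)\ge\epsilon$, some $j$ satisfies $\pi(s_{j+1})\ge4\theta\pi(s_j)$. It is chosen with probability $1/\Lambda$, and we condition on this. Let $G$ be the set of accurate indices, and let $G'$ be the set of $i$ with $|y_i/Z(wi/L)-1|\le2^{-s}$. Put $X=(|G|-\theta|G'|)/L$. By \eqref{eq:tv}, each query is within total variation distance $\epsilon/16$ of $\bJ$. Hence
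\[
\E X\ge\pi(s_{j+1})-\theta\pi(s_j)-\epsilon/8\ge5\epsilon/8.
\]
Since $X\le1$, we get $\pr(X\ge\epsilon/4)\ge3\epsilon/8$. So with probability at least $\epsilon/4$, both $\cE$ and $X\ge\epsilon/4$ hold. In that case $|G|\ge\epsilon L/4$ and $|G|\ge\theta|G'|$, and $i_0\in G$ with conditional probability at least $\epsilon/4$.

On $\cE$, every $Z(wi/L)$ is within relative error $Mw\le2^{-s}/32$ of $Z(0)$. Also $w^{d+1}\le2^{-s}/32$. Therefore $i_0\in G$ implies $G\subseteq\cS\subseteq G'$, and the lemma follows.
\end{proof}

The filtered answers are passed to the following decoder. Its proof is in Section~\ref{pf:decode}. What matters is that the error bound is linear in $\eta$. A bound of order $\eta^{1/\ell}$ would cancel the gain from the filter.

\begin{lemma}\label{lem:decode}
There is an absolute constant $C_0$ and a polynomial time algorithm with the following guarantee. Its input consists of integers $d\ge1$, $\ell\ge3$ and $L$, a power of two $\eta<1$, and $\ell^2d$ rational points $(\tau_i,y_i)$ with distinct $\tau_i\in\{1/L,2/L,\dots,1\}$. Its output is a list of polynomials of degree at most $d$. If a real polynomial $p$ of degree at most $d$ satisfies $\|p\|\le3$, and $|p(\tau_i)-y_i|\le\eta$ for more than $2\ell d$ indices $i$, then the list contains some $\tilde p$ with $\|\tilde p-p\|\le\eta L^{C_0\ell d}$.
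\end{lemma}

The last ingredient turns a decoded polynomial into an estimate of $Y(q)$.

\begin{lemma}\label{lem:extra}
Suppose that $\cE_M$ holds, $0<w\le1$, and $Z(-1)/2\le y\le2MZ(-1)$. Write $f(z)=Z(z)/(2My)=\sum_jf_jz^j$ and $p_d(\tau)=\sum_{j\le d}f_jw^j\tau^j$.
\begin{enumerate}
\item[(a)] We have $\|p_d\|\le3$. If $\tau\in[0,1]$ and $|y'/Z(w\tau)-1|\le w^{d+1}$, then $|y'/(2My)-p_d(\tau)|\le2w^{d+1}$.
\item[(b)] If $2^d\ge8M^2$, $\deg\tilde p\le d$ and $\|\tilde p-p_d\|\le w^d2^{-d-1}$, then
\[
\left|\frac{\tilde p(1/w)}{\tilde p(-1/w)}-Y(q)\right|\le16M^32^{-d}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|f(z)|\le1$ for $|z|\le3$. Hence $|f_j|\le3^{-j}$, which gives (a). For (b), note that $|\tilde p(\pm1/w)-f(\pm1)|\le2^{-d-1}+3^{-d}/2\le2^{-d}$. Now use $f(-1)\ge1/(4M^2)$ and $f(1)/f(-1)=Y(q)\le M$.
\end{proof}

We can now prove Theorem~\ref{thm:main}. We may assume that $\delta\le1$, that $k$ is an integer, and that $m$ is large. Take $q=(m+2)(\ln2)\,q_0$, so that $\|q\|=O(m^2)$. By \eqref{eq:penalty},
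\[
2^{m-(m+2)c}\,Y(q)=\sum_\sigma2^{-(m+2)P(\sigma)}\in[2\,\#\Psi,\ 2\,\#\Psi+1/4].
\]
So an estimate of $Y(q)$ with additive error $2^{-m-2}$ determines $\#\Psi$.

Put $M=2^{m^4}$, $d=m^5$ and $\Lambda=\lceil4k/\delta\rceil$. Let $n=m^a$, where the constant integer $a$ is so large that $(2d+2)^\Lambda\le n^{\delta/8}$. Finally put
\[
s_0=\lceil n^{\delta/2}\rceil,\qquad \ell=\lceil16n^{\delta/4}\rceil,\qquad L=n^{k+2}.
\]
Then $s_\Lambda\le n^\delta$, and Lemma~\ref{lem:growth} shows that Lemma~\ref{lem:filter} applies with $\cE=\cE_M$. Run the filter, and suppose that the conclusion of that lemma holds. We have $|\cS|\ge n^2/4\ge\ell^2d$ and $\theta\ge4/\ell$.

Choose $\ell^2d$ distinct indices from $\cS$ uniformly at random. The accurate fraction among them has mean at least $4/\ell$, so it exceeds $2/\ell$ with probability at least $2/\ell$. Suppose that it does. By Lemma~\ref{lem:growth}, the value $y=y_{i_0}$ satisfies the hypothesis of Lemma~\ref{lem:extra}. Apply Lemma~\ref{lem:decode} to the chosen points $(i/L,\ y_i/(2My))$, with $\eta=2w^{d+1}$. By Lemma~\ref{lem:extra}(a), the list contains $\tilde p$ with
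\[
\|\tilde p-p_d\|\le2w^{d+1}L^{C_0\ell d}\le w^d2^{-d-1}.
\]
The last inequality holds because $w\le2^{-2s_0}$ and $\ell d\log L=O(n^{3\delta/8}\log n)=o(s_0)$. By Lemma~\ref{lem:extra}(b), $\tilde p$ gives $Y(q)$ with error $16M^32^{-d}\le2^{-m-2}$.

A uniformly random member of the list therefore yields $\#\Psi$ with overall probability $1/\poly(m)$. All steps take polynomial time, and Lemma~\ref{lem:amplify} completes the proof.\qed

\begin{remark}[Real-valued computation]\label{rem:real}
Suppose that $\cA$ takes real inputs and returns $Z(\bJ)$ exactly with probability $n^{-k}$. Given the first $N$ digits of each input, append uniformly random digits, run $\cA$, and keep the leading digits of its answer. For any polynomial $s=s(n)$ and a sufficiently large polynomial $N$, the resulting procedure has $\pi(s)\ge n^{-k}/2$. The reduction uses this procedure only as a black box. So $\#P$ can be computed in randomized polynomial time by a machine of the same type as $\cA$, equipped with uniform random reals.

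The real-valued problem in \cite{GK21} is stated without the factor $\beta/\sqrt n$. The proof covers this too. Replace $k$ by $k+1$, keep $M$ and $d$, and take $n=2m$, $\Lambda=1$, $\ell=16n^k$, $L=4n^k\ell^2d$ and $s_0=n^{k+6}$. Now $v=O(m^2)$, and the inequalities used above still hold. This answers the question of \cite{GK21} about success probability $1/\poly(n)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:time}}

Let $P=c-q_0$ be as in \eqref{eq:penalty}; changing $m$ by one does not matter. For $1/2\le x\le1$ and $q=\ln(1/x)\,q_0$ we have
\[
2^mx^c\,Y(q)=\sum_\sigma x^{P(\sigma)}.
\]
The right side is a polynomial of degree at most $r=O(m)$ with constant term $2\,\#\Psi$. Recovering the constant term from $r+1$ equally spaced values of $x$ amplifies errors by at most $(4r)^r/r!=2^{O(m)}$. So it suffices to estimate each $Y(q)$ within $2^{-bm}$, for a suitable constant $b$, with probability $2/3$. Medians of independent runs then make all the estimates correct together.

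Since $\|q\|=O(m)$, Lemma~\ref{lem:growth} gives an integer $M=2^{O(m)}$ with $\pr(\cE_M)\ge0.99$. Choose $d=O(m)$ with $16M^32^{-d}\le2^{-bm}$. Put $L=32d$ and $w=2^{-C_1\lceil\log n\rceil}$, where $C_1$ is a large absolute constant. For $C$ large, $L\le n$ and $w^{2d+1}\ge2^{-Cm\log n}$.

Compute $y_i=\cA(\bJ(wi/L))$ for $i\in[L]$. By \eqref{eq:tv}, each answer has relative error at most $w^{2d+1}$ with probability at least $0.89$. By Markov's inequality, with probability at least $0.7$ the event $\cE_M$ holds and more than $0.6L$ answers are this accurate. Suppose so. The median $y$ of the answers lies between two accurate answers, and hence satisfies the hypothesis of Lemma~\ref{lem:extra}.

Apply Lemma~\ref{lem:decode} to the points $(i/L,\ y_i/(2My))$, with degree $2d$, $\ell=4$ and $\eta=2w^{2d+1}$. The list contains a polynomial within $\eta'=\eta L^{8C_0d}$ of $p_{2d}$ in norm. That polynomial passes within $2\eta'$ of at least $0.6L$ data points. Select any member $\hat p$ of the list that does so. It is within $3\eta'$ of $p_{2d}$ on at least $0.2L>2d$ grid points. By \eqref{eq:lagrange},
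\[
\|\hat p-p_{2d}\|\le w^{2d+1}L^{O(d)}\le w^d2^{-d-1},
\]
provided $C_1$ is large. Discard the terms of $\hat p$ of degree above $d$, and apply Lemma~\ref{lem:extra}(b).\qed

\section{Average-Case Hardness beyond Inverse Polynomial Accuracy}

\subsection{Model and the Main Result}

In this section $\beta<1$ and $h=0$. Since error $n^{-\omega(1)}$ can be achieved in barely superpolynomial time, we need a worst-case problem of similar difficulty.

\begin{hypothesis}\label{hyp:clique}
There is no constant $C$ such that, for every $r$, a randomized algorithm decides in time $O_r(N^C)$ whether an $N$-vertex graph has a clique of size $r$.
\end{hypothesis}

This is a randomized form of $FPT\ne W[1]$. It follows from the randomized ETH; see \cite{CHKX06}.

\begin{theorem}\label{thm:sharp}
Let $\beta<1$ and $h=0$, and assume Hypothesis~\ref{hyp:clique}. For every $k$ there is a constant $K$ such that no algorithm of time $O(n^k)$ satisfies $\pi(K\log n)\ge n^{-k}$ for all sufficiently large $n$.
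\end{theorem}

Thus the exponent of the running time must grow with the exponent of the accuracy. In particular, relative error $n^{-\omega(1)}$ is out of reach in polynomial time, while every error $n^{-O(1)}$ is within reach \cite{HLMM26,HLY26}.

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\Gamma$ be an $r$-partite multigraph with parts $V_1,\dots,V_r$, and let $|\Gamma|$ be its number of vertices plus edges. A \emph{clique} of $\Gamma$ is a choice of one vertex in each part and one edge between each two chosen vertices. Let $\cl(\Gamma)$ be the number of cliques. The next lemma plays the role of Lemma~\ref{lem:amplify}, and is proved in Section~\ref{pf:witness}.

\begin{lemma}\label{lem:witness}
Suppose that there is a constant $C$ such that, for every odd $r\ge3$, some algorithm of time $O_r(|\Gamma|^C)$ outputs $\cl(\Gamma)$ with probability $\Omega_r(|\Gamma|^{-C})$ for every $\Gamma$. Then Hypothesis~\ref{hyp:clique} is false.
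\end{lemma}

We express $\cl(\Gamma)$ as a moment of quadratic forms. Let $r\ge3$ be odd. For $a\in[r]$, let $G_a$ be the group of sign vectors $g=(g_b)_{b\in[r]\setminus\{a\}}$ with product $1$. Introduce a spin $\sigma_e$ for each edge $e$, and a spin $\sigma_{u,g}$ for each $u\in V_a$ and $g\in G_a$. There are at most $2^r|\Gamma|$ spins. For each ordered pair $a\ne b$, define
\begin{equation}\label{eq:gadget}
\lambda_{u,b}=\sum_{g\in G_a}g_b\,\sigma_{u,g}\quad(u\in V_a),
\qquad
q_{ab}=\sum_{e}x_{e,ab}\,\sigma_e\,\lambda_{e(a),b}.
\end{equation}
Here $e$ ranges over the edges between $V_a$ and $V_b$, $e(a)$ is the endpoint of $e$ in $V_a$, and the $x_{e,ab}$ are arbitrary real multipliers. There are $\kappa=r(r-1)$ forms, which we also list as $q_1,\dots,q_\kappa$.

\begin{lemma}\label{lem:gadget}
There is a nonzero integer $c_r$ such that
\[
\E_\sigma\prod_{a\ne b}q_{ab}=c_r\sum_{\text{cliques}}\ \prod_{a\ne b}x_{e_{ab},ab},
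\]
where $e_{ab}=e_{ba}$ is the edge of the clique between $V_a$ and $V_b$.
\end{lemma}

The proof is in Section~\ref{pf:gadget}.

We use the curve \eqref{eq:curve} again. At high temperature, a renormalized version of $Z(z)$ is controlled on a disc of radius $n^{1/16}$, so extrapolation of constant degree suffices. Put
\[
\Phi(z)=Z(z)\,e^{-(1-z^2)^2v/2}=\sum_j\Phi_jz^j.
\]
By \eqref{eq:ends}, $\Phi(1)/\Phi(-1)=Y(q)$. The following bound is proved in Section~\ref{pf:hightemp}.

\begin{lemma}\label{lem:hightemp}
Fix $k\ge1$. Let $n$ be large, $m\le n^{1/4}$ and $\|q\|\le n^{-1/8}$. With probability at least $1-n^{-k}/16$,
\begin{equation}\label{eq:coeff}
|\Phi_j|\le n^{k+1}n^{-j/16}\min\{\Phi(0),\Phi(-1)\}\qquad\text{for all }j\ge0.
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:high}
For all positive integers $k$ and $K'$ there is a constant $K$ with the following property. Suppose that an algorithm of time $O(n^k)$ satisfies $\pi(K\log n)\ge n^{-k}$ for large $n$. Then, for any $q$ with $m\le n^{1/4}$ and $\|q\|\le n^{-1/8}$, one can estimate $Y(q)$ within $n^{-K'}$ with probability $\Omega(n^{-2k-1})$, in time $n^{O(k)}$. The exponent of the running time does not depend on $K'$.
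\end{proposition}

\begin{proof}
Put $M=L=n^{k+1}$, $d=16(k+K'+2)$, $\Lambda=k(d+1)$ and $s_0=\lceil b\log n\rceil$, where $b$ is a large constant. Choose $K$ with $s_\Lambda\le K\log n$. Let $\cE$ be the event \eqref{eq:coeff}. For $0\le z\le1/n$ we have $|\Phi(z)/\Phi(0)-1|\le Mz/2$ on $\cE$, and the factor $e^{((1-z^2)^2-1)v/2}$ lies in $[1-z,1]$. Hence $|Z(z)/Z(0)-1|\le Mz$, and Lemma~\ref{lem:filter} applies with $\theta=n^{-1/(d+1)}/4$.

Run the filter and choose $d+1$ distinct indices from $\cS$ uniformly. When the conclusion of Lemma~\ref{lem:filter} holds, they are all accurate with probability at least $(\theta/2)^{d+1}=\Omega(1/n)$. Suppose that they are. With $z_i=wi/L$, let $\tilde p$ be the polynomial of degree at most $d$ through the chosen points $(i/L,\ y_ie^{-(1-z_i^2)^2v/2})$. By \eqref{eq:coeff}, at these points it differs from $\sum_{j\le d}\Phi_jw^j\tau^j$ by at most $4Mw^{d+1}\Phi(-1)$. So \eqref{eq:lagrange} and \eqref{eq:coeff} give
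\[
\frac{|\tilde p(\pm1/w)-\Phi(\pm1)|}{\Phi(-1)}\le4M(d+1)(2L)^dw+Mn^{-d/16}\le2n^{-K'-1},
\]
if $b$ is large enough. Since $Y(q)\le e$, the ratio $\tilde p(1/w)/\tilde p(-1/w)$ is within $n^{-K'}$ of $Y(q)$. The procedure makes $L$ calls to $\cA$ and interpolates in constant degree.
\end{proof}

Suppose now that Theorem~\ref{thm:sharp} fails for some integer $k$. Fix an odd $r\ge3$, let $\Gamma$ be large, and put $n=|\Gamma|^{16}$. Take the forms \eqref{eq:gadget} with all multipliers equal to $1$. They have integer coefficients, involve at most $n^{1/4}$ spins, and satisfy $\sum_u\|q_u\|\le n$. We read $\E_\sigma\prod_uq_u=c_r\cl(\Gamma)$ from the digits of a single value of $Y$.

For $u\in[\kappa]$ put $t_u=X+(\kappa+1)^u$, where $X=\kappa(\kappa+1)^\kappa+1$, and let $t=\sum_ut_u$. The only solution of $\sum_u\alpha_ut_u=t$ in nonnegative integers is $\alpha=(1,\dots,1)$. Indeed, the size of $X$ forces $\sum_u\alpha_u=\kappa$, and then uniqueness of expansions in base $\kappa+1$ applies.

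Let $N=n^{t+2}$ and $q=\sum_uN^{-t_u}q_u$. Expanding the exponential gives
\[
Y(q)=\sum_{j\ge0}a_jN^{-j},\qquad
a_j=\sum_{\alpha:\ \sum_u\alpha_ut_u=j}\ \E_\sigma\prod_u\frac{q_u^{\alpha_u}}{\alpha_u!}.
\]
Here $j!\,a_j$ is an integer, $|a_j|\le3n^j$, and $a_t=c_r\cl(\Gamma)$. Consequently $t!\,N^tY(q)$ is within $6\,t!/n$ of an integer congruent to $t!\,a_t$ modulo $N$, and $|t!\,a_t|<N/2$. So for large $n$, an estimate of $Y(q)$ within $n^{-K'}$, where $K'=t(t+2)+1$, determines $\cl(\Gamma)$.

Proposition~\ref{prop:high} supplies such an estimate. The exponents in its running time and success probability depend only on $k$, and not on $r$. By Lemma~\ref{lem:witness}, this contradicts Hypothesis~\ref{hyp:clique}.\qed

\section{Average-Case Hardness under Rademacher Couplings}

\subsection{Model and the Main Result}

In this section $h=0$, $\beta>0$ is any fixed rational number, and the $J_{ij}$ are independent uniform signs. We define $\pi(s)$ with respect to this distribution. Since $Z(\bJ)$ is in general irrational, we take computing it to mean finding polynomially many of its digits.

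\begin{theorem}\label{thm:rad}
Assume Hypothesis~\ref{hyp:clique}. For every $k$ there is $\gamma>0$ such that no algorithm of time $O(n^k)$ satisfies $\pi(n^7)\ge n^{-\gamma}$ for all sufficiently large $n$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:rad}}

There are no curves in the discrete cube, so we use finite differences. Put $U_\bJ(\sigma)=\sum_{i<j}J_{ij}\sigma_i\sigma_j$. The first lemma recovers the distribution of $U_\bJ$ from the digits of $Z$. It uses lattice reduction in the manner of \cite{KLL88}, and is proved in Section~\ref{pf:lattice}.

\begin{lemma}\label{lem:lattice}
Let $n$ be a large perfect square. From any number within relative error $2^{-n^7}$ of $Z(\bJ)$, one can compute in polynomial time the number of configurations on which $U_\bJ$ takes each of its values.
\end{lemma}

The second lemma says that sparse signed graphs can be hidden among the couplings. It is proved in Section~\ref{pf:plant}.

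\begin{lemma}\label{lem:plant}
Let $W$ be a graph with edge signs on $\nu\le n^{1/4}$ vertices, in which every set of $j$ vertices spans at most $\Delta j$ edges. Embed its vertices in $[n]$ by a uniformly random injection, and overwrite the corresponding entries of $\bJ$ with the signs of $W$. The result is within total variation distance $O_\Delta(n^{-1/4})$ of $\bJ$.
\end{lemma}

Suppose that Theorem~\ref{thm:rad} fails for some $k$. Fix an odd $r\ge3$, let $\kappa=r(r-1)$, and take an algorithm $\cA$ that works for $\gamma=2^{-\kappa}/(16\kappa)$. Given a large $r$-partite multigraph $\Gamma$, put $n=|\Gamma|^{16}$ and $T=\lceil n^{1/(8\kappa)}\rceil$. Let $\Gamma'$ be the disjoint union of $T^\kappa$ copies of $\Gamma$, indexed by $\mathbf t\in[T]^\kappa$.

For $u\in[\kappa]$ and $s\in[T]$, let $q_u^s$ be the $u$th form \eqref{eq:gadget} for $\Gamma'$ with the following multipliers: on copy $\mathbf t$ they are $+1$ if $t_u\le s$, and $-1$ otherwise. Distinct terms in \eqref{eq:gadget} involve distinct pairs of spins. So for $\mathbf s\in[T]^\kappa$, the form $W^{\mathbf s}=\sum_uq_u^{s_u}$ is a signed graph, and its underlying graph does not depend on $\mathbf s$. It has at most $2^rT^\kappa|\Gamma|\le n^{1/4}$ vertices. Each of its edges meets a spin $\sigma_e$, and these spins have degree $2^{r-1}$. Hence Lemma~\ref{lem:plant} applies with $\Delta=2^{r-1}$.

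Sample $\bJ$, one injection, and the coins of $\cA$. Let $\bJ^{\mathbf s}$ be $\bJ$ overwritten with $W^{\mathbf s}$. Let $G\subseteq[T]^\kappa$ be the set of $\mathbf s$ for which $\cA(\bJ^{\mathbf s})$ has relative error at most $2^{-n^7}$, and let $\alpha=|G|/T^\kappa$. By Lemma~\ref{lem:plant}, $\E\alpha\ge n^{-\gamma}/2$.

Choose $\mathbf s^0,\mathbf s^1\in[T]^\kappa$ independently and uniformly. For $\omega\in\{0,1\}^\kappa$ put $\mathbf s(\omega)=(s_u^{\omega_u})_{u\in[\kappa]}$. Applying the Cauchy--Schwarz inequality once in each coordinate, as in the standard bound for box norms, shows that all $2^\kappa$ points $\mathbf s(\omega)$ lie in $G$ with conditional probability at least $\alpha^{2^\kappa}$. By Jensen's inequality, the probability that this happens and that $s_u^0\ne s_u^1$ for every $u$ is at least
\[
(n^{-\gamma}/2)^{2^\kappa}-\kappa/T=\Omega_r(n^{-1/(16\kappa)}).
\]

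On this event, Lemma~\ref{lem:lattice} gives the exact moments $\E_\sigma U_{\bJ^{\mathbf s(\omega)}}^\kappa$ for all $\omega$. Identify the spins of the forms with their images in $[n]$, and put $D_u=q_u^{s_u^1}-q_u^{s_u^0}$. Then $U_{\bJ^{\mathbf s(\omega)}}=U_{\bJ^{\mathbf s^0}}+\sum_u\omega_uD_u$, so
\[
\sum_\omega(-1)^{\kappa-\sum_u\omega_u}\,\E_\sigma U_{\bJ^{\mathbf s(\omega)}}^\kappa
=\kappa!\,\E_\sigma\prod_uD_u
=\kappa!\,c_r\cl(\Gamma)\prod_u2(s_u^1-s_u^0).
\]
The last equality follows from Lemma~\ref{lem:gadget}: every clique of $\Gamma'$ lies in one copy, and the multiplier of $D_u$ on copy $\mathbf t$ depends only on $t_u$ and sums over $t_u$ to $2(s_u^1-s_u^0)$.

We have computed $\cl(\Gamma)$ with probability $\Omega_r(1/n)$, using $2^\kappa$ calls to $\cA$ and to the algorithm of Lemma~\ref{lem:lattice}. The exponent of the running time does not depend on $r$. By Lemma~\ref{lem:witness}, this contradicts Hypothesis~\ref{hyp:clique}.\qed

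\section{Conclusion and Future Work}

For Gaussian couplings we have shown that relative error $2^{-n^\delta}$ is $\#P$-hard on average at every temperature, with inverse polynomial success probability. For $\beta<1$ and $h=0$, and under Hypothesis~\ref{hyp:clique}, the errors achievable in polynomial time are exactly the inverse polynomial ones.

Our results fall short in two places. For $\beta\ge1$, we do not know the complexity of relative errors between a constant and $n^{-O(\log n)}$. The proof of Theorem~\ref{thm:sharp} needs the second moment bound behind Lemma~\ref{lem:hightemp}, which fails there. For Rademacher couplings, we prove neither $\#P$-hardness nor hardness at every inverse polynomial success probability. The obstacle is that a difference of order $\kappa$ needs $2^\kappa$ correct answers at once. The average-case complexity of finding an exact ground state, also raised in \cite{GK21}, is not addressed by our methods.

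\section{Appendix: Proofs of the Technical Lemmas}

\subsection{Proof of Lemma \ref{lem:amplify}}\label{pf:amplify}

Counting satisfying assignments is $\#P$-complete under parsimonious reductions. So by repetition we can, for any $\#P$ function, produce in polynomial time a list that contains its value except with exponentially small probability. We use this to compute the permanent of an $r_0\times r_0$ matrix with entries in $\{0,1\}$, which is $\#P$-hard \cite{Val79}. Work modulo a prime $p>2^{r_0}r_0!$ of polynomial length.

Let $X$ be an $r\times r$ matrix over $\mathbb F_p$, with $2\le r\le r_0$. Let $D(x)$ be the matrix polynomial of degree less than $r$ whose value at $j\in[r]$ is $X$ with row $1$ and column $j$ deleted. Put $\phi(x)=\per D(x)$, which has degree less than $r^2$. Lift the coefficients of $D$ to $\{0,\dots,p-1\}$. The integer $\per D(2^b)$ is a $\#P$ function of the lifted matrix $D(2^b)$. For a sufficiently large polynomial $b$, its digits in base $2^b$ reduce modulo $p$ to the coefficients of $\phi$.

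We thus obtain a list of polynomials of degree less than $r^2$ that contains $\phi$. At a uniformly random $x_0\in\mathbb F_p$, distinct members of the list take distinct values, except with exponentially small probability. One recursive call computes $\phi(x_0)=\per D(x_0)$ and so identifies $\phi$. Then $\per X=\sum_jX_{1j}\phi(j)$.\qed

\subsection{Proof of Lemma \ref{lem:decode}}\label{pf:decode}

Put $D=\ell d$, and note that $\ell D\le L$. Since $(\ell+1)(D+1)>\ell^2d$, linear algebra gives in polynomial time a nonzero $Q\in\mathbb Z[\tau,y]$ that vanishes at all the data points, with $\deg_\tau Q\le D$ and $\deg_yQ\le\ell$. There are more than $D$ distinct $\tau_i$, so $Q$ depends on $y$.

Fix a polynomial $p$ as in the statement, and write
\[
Q(\tau,p(\tau)+x)=\sum_{j=0}^\ell R_j(\tau)x^j,\qquad \deg R_j\le2D.
\]
Let $a=\max_{j\ge1}\|R_j\|\eta^j$, and let $j_*\ge1$ attain the maximum. For $j=\deg_yQ$, the polynomial $R_j$ is nonzero and has integer coefficients. Hence $\eta^\ell\le a\le4^\ell\|Q\|$.

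\emph{The graph of $p$ lies in a sublevel set of $|Q|$.} At each of the more than $2D$ points with $|p(\tau_i)-y_i|\le\eta$, the equation $Q(\tau_i,y_i)=0$ gives $|R_0(\tau_i)|\le\ell a$. By \eqref{eq:lagrange}, $\|R_0\|\le Ka$, where $K=\ell(2D+1)(2L)^{2D}$. Let $\xi$ be the power of two in $(Ka,2Ka]$. Then
\begin{equation}\label{eq:tube}
|Q(\tau,p(\tau))|<\xi\qquad\text{for all }\tau\in[0,1].
\end{equation}
The bounds on $a$ leave only polynomially many possible values of $\xi$.

\emph{An interval on which the boundary of this set is regular.} Let $Q_0$ be the square-free part of $Q^2-\xi^2$ in $\mathbb R[\tau,y]$. The resultant of $Q_0$ and $\partial_yQ_0$ with respect to $y$ is a nonzero polynomial in $\tau$ of degree at most $2D(4\ell-1)$. Mark its real zeros, and also the real parts of the complex zeros of $R_{j_*}$. At most $8\ell D$ points are marked. Divide $[0,1]$ into $9\ell D$ equal intervals. One of them has no marked point in its interior. Let $I$ be its middle third, which has length $\rho=1/(27\ell D)$.

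On $I$, the polynomial $Q_0(\tau,\cdot)$ has constant degree and simple roots. So the distinct real roots of $Q(\tau,\cdot)^2-\xi^2$ are continuous functions $r_1(\tau)<r_2(\tau)<\cdots$, at most $2\ell$ in number. By \eqref{eq:tube}, none of them meets $p$.

Every zero $z$ of $R_{j_*}$ satisfies $|\tau-z|\ge\rho$ for $\tau\in I$, and hence $|\tau-z|\ge(\rho/3)(1+|z|)$. Factoring $R_{j_*}$ into linear factors gives
\begin{equation}\label{eq:lower}
|R_{j_*}(\tau)|\ge(\rho/3)^{2D}\|R_{j_*}\|\qquad\text{for }\tau\in I.
\end{equation}

\emph{One root stays close to $p$.} Put
\[
\zeta=3K(\ell+1)(2\ell)^\ell(3/\rho)^{2D}\,\eta\le\eta L^{O(D)}.
\]
Let $\tau\in I$, and suppose that $|Q(\tau,p(\tau)+x)|\le\xi$ for all $x\in[0,\zeta]$. Apply \eqref{eq:lagrange} to the polynomial $u\mapsto\sum_jR_j(\tau)\zeta^ju^j$ at $u=0,1/\ell,\dots,1$. This gives
\[
|R_{j_*}(\tau)|\zeta^{j_*}\le(\ell+1)(2\ell)^\ell\cdot2Ka.
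\]
By \eqref{eq:lower}, and since $j_*\ge1$ and $\zeta\ge\eta$, the left side is at least $(\rho/3)^{2D}a\,\zeta/\eta$. This contradicts the choice of $\zeta$.

Thus for every $\tau\in I$ there is a root in $(p(\tau),p(\tau)+\zeta]$. The roots are continuous and never meet $p$, so the first root above $p(\tau)$ has the same index $b$ throughout $I$. Therefore $|r_b-p|\le\zeta$ on $I$.

\emph{The algorithm.} Enumerate the polynomially many triples $(\xi,I,b)$. For each, take $d+1$ equally spaced points $\tau$ spanning $I$. At each of them, compute the $b$th distinct real root of the rational polynomial $Q(\tau,\cdot)^2-\xi^2$ to within $\eta$, discarding the triple if there is no such root. Real root isolation does this in polynomial time. Add the interpolating polynomial to the list. For the correct triple, \eqref{eq:lagrange} gives
\[
\|\tilde p-p\|\le(d+1)(2d/\rho)^d(\zeta+\eta)\le\eta L^{O(D)}.
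\]
This proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem:witness}}\label{pf:witness}

Adding a universal vertex reduces even $r$ to odd $r$. Given an $N$-vertex graph, form the $r$-partite graph whose parts are copies of its vertex set, joining copies of adjacent vertices in different parts. Suppose that it has a clique.

We isolate one clique in the manner of \cite{VV86}. For $a=1,\dots,r$ in turn, choose $j\in\{0,\dots,\lceil\log N\rceil\}$ uniformly, and keep each vertex of $V_a$ independently with probability $2^{-j}$. Suppose that $X\ge1$ vertices of $V_a$ lie in cliques just before this step. If $X\le2^j<2X$, exactly one of them survives with probability at least $1/(2e)$. So with probability $\Omega_r((\log N)^{-r})$, exactly one clique remains at the end.

Assign distinct primes $p_u=O_r(N\log N)$ to the vertices. Replace each edge from $u\in V_a$ to $V_{a+1}$, with indices modulo $r$, by $p_u$ parallel edges. The resulting multigraph has size $O_r(N^4)$. If one clique remained, then $\cl(\Gamma)$ is the product of the primes of its vertices. Run the assumed algorithm, test which primes divide its output, and check whether the corresponding vertices form a clique. Repeating the whole experiment $O_r(N^{4C+1})$ times finds a clique with probability $2/3$, and a clique is never reported falsely. The exponent of the total time does not depend on $r$.\qed

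\subsection{Proof of Lemma \ref{lem:gadget}}\label{pf:gadget}

Expand the product over the choices of edges. For an edge $e$ between $V_a$ and $V_b$, the spin $\sigma_e$ occurs only in $q_{ab}$ and $q_{ba}$. A term therefore vanishes unless these two forms select the same edge $e_{ab}$, for all $a\ne b$. Such a term equals its product of multipliers times
\[
\prod_a\E_\sigma\prod_{b\ne a}\lambda_{e_{ab}(a),b}.
\]

Let $\chi_j$ be the $j$th cumulant of a uniform sign. For $u\in V_a$ and nonempty $S\subseteq[r]\setminus\{a\}$, the joint cumulant of $(\lambda_{u,b})_{b\in S}$ is
\[
\chi_{|S|}\sum_{g\in G_a}\prod_{b\in S}g_b.
\]
The character sum is $2^{r-2}$ if $S=[r]\setminus\{a\}$, and zero otherwise. By the moment--cumulant formula, $\E_\sigma\prod_{b\in S}\lambda_{u,b}$ is $2^{r-2}\chi_{r-1}$ for the full set, and zero for every other nonempty $S$.

Different vertices have independent spins. So a term survives exactly when, in each part, all the selected edges share one endpoint, that is, when they form a clique. This proves the identity with $c_r=(2^{r-2}\chi_{r-1})^r$. Finally, for even $j\ge2$ we have $\chi_j=2^j(2^j-1)B_j/j\ne0$, where $B_j$ is the Bernoulli number.\qed

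\subsection{Proof of Lemma \ref{lem:hightemp}}\label{pf:hightemp}

If $S$ is a sum of at most $N$ independent uniform signs, then
\begin{equation}\label{eq:subg}
\E e^{\lambda S^2/(2N)}\le(1-\lambda)^{-1/2}\qquad(0\le\lambda<1).
\end{equation}
This follows by writing the exponential as a Gaussian integral and using $\cosh x\le e^{x^2/2}$. Put $\mu=2^m\E Z_B$, so that $\mu=\E\Phi(-1)=\E\Phi(0)$.

\emph{Upper bound.} We compute a second moment on a complex circle, as is done for a different variable in \cite{BHLLR25}. Let $|z|=R=n^{1/16}$. Then $|1-z^2|^2\le4n^{1/4}$ and $|z(1+z)q/2|\le1$. For two configurations $\sigma,\sigma'$, let $S_A=\sum_{i\in A}\sigma_i\sigma_i'$ and $S_B=\sum_{i\in B}\sigma_i\sigma_i'$. We have
\[
\operatorname{Cov}(H_B(\sigma),H_B(\sigma'))\le\frac{\beta^2S_B^2}{2n},
\]
\[
\operatorname{Cov}(V(\sigma),V(\sigma'))=\frac{\beta^2}n\left(S_AS_B+\frac{S_A^2-m}2\right)\le\frac{m|S_B|+m^2/2}n.
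\]
For complex $u$,
\[
|e^{-u^2v/2}|^2\,\E e^{uV(\sigma)+\bar uV(\sigma')}=e^{|u|^2\operatorname{Cov}(V(\sigma),V(\sigma'))}.
\]
Taking $u=1-z^2$ and using $m\le n^{1/4}$, we obtain
\[
\E|\Phi(z)|^2\le e^4\mu^2\,\E_{\sigma,\sigma'}\exp\left(\frac{\beta^2S_B^2}{2n}+\frac{4|S_B|}{\sqrt n}\right)=O(\mu^2).
\]
The last step uses \eqref{eq:subg} with $\lambda=(1+\beta^2)/2$. By Parseval's identity, $\E\sum_j|\Phi_j|^2R^{2j}=O(\mu^2)$. By Markov's inequality, $|\Phi_j|\le n^k\mu R^{-j}$ for all $j$, except with probability $O(n^{-2k})$.

\emph{Lower bound.} It remains to show that $\Phi(0)$ and $\Phi(-1)$ are at least $\mu/n$, except with probability $o(n^{-k})$. Each is a constant multiple of a zero-field SK partition function $Z$ with $N\le n$ spins and inverse temperature $b\le\beta$. So it suffices to prove
\begin{equation}\label{eq:tail}
\pr(Z\le e^{-t}\E Z)\le Ce^{-t^2/C},\qquad C=C(\beta).
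\end{equation}
We recall the argument of Talagrand \cite{Tal98}.

Let $\langle\cdot\rangle$ denote the Gibbs average over two independent configurations, and let $S=\sum_i\sigma_i\sigma_i'$. The gradient with respect to the couplings satisfies $|\nabla\ln Z|^2\le\langle S^2\rangle/N$. Gaussian integration and \eqref{eq:subg} show that $\E Z^2$ and $\E[Z^2\langle S^2\rangle/N]$ are both $O((\E Z)^2)$. By the Paley--Zygmund and Markov inequalities, there is a constant $C'$ such that the set
\[
\Omega=\{Z\ge\E Z/2,\ |\nabla\ln Z|\le C'\}
\]
has probability at least $1/C'$. Since $\ln Z$ is convex,
\[
\ln Z(\bJ)\ge\ln(\E Z/2)-C'\operatorname{dist}(\bJ,\Omega).
\]
The Gaussian concentration inequality $\pr(\Omega)\,\pr(\operatorname{dist}(\bJ,\Omega)\ge t)\le e^{-t^2/4}$ now gives \eqref{eq:tail}.\qed

\subsection{Proof of Lemma \ref{lem:lattice}}\label{pf:lattice}

We use two published results. Babai's algorithm \cite{Bab86} takes an integer lattice of rank $r$ and a target, and finds in polynomial time a lattice vector whose distance to the target is at most $2^{r/2}$ times the minimum. Nesterenko and Waldschmidt \cite[Theorem 4]{NW96} prove that a nonzero $P\in\mathbb Z[x]$ with $\deg P\le d$ and $\|P\|\le L$, where $L\ge3$, satisfies
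\begin{equation}\label{eq:NW}
|P(e)|\ge\exp\left(-1.3\cdot10^5\,d^2(\ln L+d)\right).
\end{equation}

Put $D=\binom n2$ and $x=e^{2\beta/\sqrt n}$. Let $c_j$ be the number of configurations with $U_\bJ=2j-D$. Then
\[
e^{\beta D/\sqrt n}Z(\bJ)=\sum_{j=0}^Dc_jx^j\le2^{O(n^{3/2})}.
\]
With $B=n^7-n^2$, we can therefore compute an integer $y$ within $2$ of $2^B\sum_jc_jx^j$.

Consider the lattice generated by the vectors $(\mathbf e_j,X_j)$ for $0\le j\le D$, where $\mathbf e_j$ is a standard basis vector and $X_j$ is an integer within $1$ of $2^Bx^j$. The lattice vector with coefficients $c_j$ is within $2^{n+2}$ of $(\mathbf 0,y)$. Babai's algorithm returns a vector with coefficients $c_j'$ that differs from it by at most $2^{n^2/2}$ in norm. So $P(X)=\sum_j(c_j-c_j')X^j$ satisfies
\[
\|P\|\le2^{n^2},\qquad |P(x)|\le2^{n^2+1-B}.
\]

Suppose that $P\ne0$. Since $n$ is a square, $x=e^{a/b}$ for positive integers $a=O(1)$ and $b=O(\sqrt n)$. Define $P^*$ by
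\[
P^*(X^b)=\prod_{\zeta^b=1}P(\zeta^aX^a).
\]
It is a nonzero integer polynomial of degree $O(n^2)$, and $\|P^*\|\le2^{bn^2}$. By \eqref{eq:NW}, $|P^*(e)|\ge\exp(-O(n^{13/2}))$. At $X=e^{1/b}$, the factor with $\zeta=1$ is $P(x)$, and every other factor has modulus at most $2^{2n^2}$. Hence $|P(x)|\ge\exp(-O(n^{13/2}))$, a contradiction for large $n$. Thus $c_j'=c_j$ for all $j$.\qed

\subsection{Proof of Lemma \ref{lem:plant}}\label{pf:plant}

The likelihood ratio of the overwritten input with respect to the uniform one is
\[
\E_\phi\prod_{e\in W}(1+W_eJ_{\phi(e)}),
\]
where $\phi$ is the random injection. Its second moment is at most the expectation of $2$ raised to the number of edges common to $\phi(W)$ and $\phi'(W)$, for independent $\phi,\phi'$. If the two images share $X$ vertices, they share at most $\Delta X$ edges. Since $\E\binom Xj\le\binom\nu j(\nu/n)^j$,
\[
\E2^{\Delta X}=\sum_j(2^\Delta-1)^j\,\E\binom Xj\le\exp(2^\Delta\nu^2/n)=1+O_\Delta(n^{-1/2}).
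\]
The Cauchy--Schwarz inequality gives the stated bound on the total variation distance.\qed

\end{document}
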